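\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\wf}{\widetilde{f}}
\newcommand{\wh}{\widetilde{h}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ave}{\mathrm{ave}}
\newcommand{\Dir}{\mathrm{D}}
\newcommand{\Op}{\Omega_{\mathrm{per}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
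\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Direct Proof of the Characterization of
$H^{-1}$-Subdifferentials of a Crystal Surface Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Kashima's characterization of the
subdifferential of the energy
$\int(|\nabla f|+\frac{\mu}{p}|\nabla f|^p)$ in Sobolev spaces of order
$-1$. It covers every dimension and every $p\in(1,\infty)$, on a torus
and, with the Dirichlet condition, on any bounded open set. The vector
field representing a subgradient is written down explicitly outside the
facet, and on the facet it is obtained by one application of the
Hahn--Banach theorem in $L^1$. Conjugate functionals, lower
semi-continuity and weak compactness are not used. As a supplement, the
integral constraint in the Dirichlet characterization is shown to be
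redundant on Lipschitz domains.
\end{abstract}

\section{Introduction}

The theory of convex gradient flows gives a meaning to diffusion
equations whose energy is not differentiable, by putting the
subdifferential in the place of the gradient. To recognize the original
equation in the resulting inclusion one has to know what the elements of
the subdifferential are. We are concerned with this question for
\begin{equation}\label{eq_pde}
\frac{\partial f}{\partial t}
=-\Delta\Div\left(\frac{\nabla f}{|\nabla f|}
+\mu|\nabla f|^{p-2}\nabla f\right),\quad \mu>0,\ p\in(1,\infty),
\end{equation}
which is read as the inclusion $df/dt\in-\partial F(f)$ in $H^{-1}$ for
the energy
\begin{equation}\label{eq_energy}
F(f)=\int\sigma(\nabla f)\,d\bx,\qquad
\sigma(\by):=|\by|+\frac{\mu}{p}|\by|^p.
\end{equation}
The expression in parentheses in \eqref{eq_pde} is undefined on the
facet $\{\nabla f=\bzero\}$. One expects the subgradients to have the
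form $\Delta\Div\bg$, where $\bg$ equals that expression outside the
facet and has length at most one on it.

Equation \eqref{eq_pde} is Spohn's model \cite{S} for the relaxation of
a crystal surface below the roughening temperature. Its subdifferential
formulation is due to Kashima \cite{K1}, who treated the Dirichlet
problem in dimensions up to four by adapting the work of Attouch and
Damlamian \cite{AD}. In \cite{K2} Kashima established the expected
description for all dimensions and exponents, under both periodic and
Dirichlet conditions. That proof determines the conjugate functional of
$F$. The energy is split into two functionals on a product space, their
conjugates are computed, and the inf-convolution of the conjugates is
shown to be attained and lower semi-continuous by weak compactness and
Mazur's theorem. It is observed in \cite[Remark 2.10]{K2} that a general
theorem on inf-convolutions would shorten the last step.

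Two other methods are in use for related energies; see the survey by
Giga, Kuroda and {\L}asica \cite[Section 2.2]{GKL}. The first shows that
the candidate operator is maximal monotone by solving its resolvent
equation. G\'orny \cite{G} does this by Fenchel--Rockafellar duality for
energies of inhomogeneous growth in $L^2$. The second, due to Alter
\cite[Chapter 1]{ACM}, computes a polar functional and applies to
one-homogeneous energies such as the total variation.

In this paper we prove the characterization theorems of \cite{K2}
directly from the definition of a subgradient. We differentiate the
defining inequality along rays and subtract the contribution of the
region where $\sigma$ is smooth. What is left is a linear functional
bounded by the $L^1$-norm of the gradient on the facet, and such a
functional is represented by a vector field of length at most one. No
dual functional is computed, no auxiliary problem is solved, and one
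lemma serves both boundary conditions.

The ingredients are classical. Describing subgradients by directional
derivatives is standard in convex analysis, and obtaining a bounded
multiplier from the Hahn--Banach theorem in $L^1$ is an idea we take
from the treatment of Bingham fluids by Duvaut and Lions
\cite[Chapter VI]{DL}. Our Lemma \ref{lem_main} could also be derived
from two general results, the chain rule for subdifferentials
\cite[Chapter I]{ET} and Rockafellar's duality theorem for integral
functionals \cite{R}, the latter serving to turn an integral inequality
into the pointwise inclusion $\bg\in\partial\sigma(\nabla f)$. We need
neither. Because the extension is made on the facet alone, the pointwise
inclusion is just the norm bound that comes with the extension.

The remainder of this section fixes the setting and states the theorems.
They are proved in Section \ref{sec_proofs}. Section \ref{sec_lipschitz},
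on which these proofs do not depend, simplifies the Dirichlet
characterization on Lipschitz domains.

\subsection{Function spaces for the periodic problem}

Throughout, $d\ge1$, $\mu>0$, $p\in(1,\infty)$ and $q:=p/(p-1)$. All
spaces are real, $|\cdot|$ is the Euclidean norm, and $\pair{h}{v}$ is
the value of a functional $h$ at $v$.

Given $\omega_1,\dots,\omega_d>0$, put
$\Lambda:=\prod_{i=1}^d\omega_i\Z$, $\T^d:=\R^d/\Lambda$ and
$\Op:=\prod_{i=1}^d(0,\omega_i)$. Functions on $\T^d$ are
$\Lambda$-periodic functions on $\R^d$. Their derivatives are taken in
$\cD'(\R^d)$ and their norms over $\Op$, so that periodic extension
identifies $L^q(\Op;\R^d)$ with $L^q(\T^d;\R^d)$. The subscript ``ave''
indicates zero mean over $\Op$.

We give $H^1_\ave(\T^d)$ the inner product
$\int_{\Op}\nabla v\cdot\nabla\phi\,d\bx$, and write $H^{-1}_\ave(\T^d)$
for its dual and $-\Delta_\per:H^1_\ave(\T^d)\to H^{-1}_\ave(\T^d)$ for
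the Riesz isomorphism. The dual carries the inner product
$(u,h)_{-1}:=\pair{h}{(-\Delta_\per)^{-1}u}$.

Let $X_\per$ be the linear space of those $f\in H^{-1}_\ave(\T^d)$ which
are represented by a function $\wf\in W^{1,p}_\ave(\T^d)$, in the sense
that
\begin{equation}\label{eq_X_per}
\pair{f}{\phi}=\int_{\Op}\wf\phi\,d\bx,\quad
\forall\phi\in C^\infty_\ave(\T^d).
\end{equation}
Since $f$ is continuous, this agrees with the definition by approximating
sequences in \cite{K2}. The function $\wf$ is unique and depends linearly
on $f$. By Poincar\'e's inequality every element of $C^\infty_\ave(\T^d)$
occurs as some $\wf$. We set
$F_\per(f):=\int_{\Op}\sigma(\nabla\wf)\,d\bx$ for $f\in X_\per$, and
$F_\per:=\infty$ on the rest of $H^{-1}_\ave(\T^d)$.

\subsection{Function spaces for the Dirichlet problem}

Let $\Omega\subset\R^d$ be any bounded open set. We give $H^1_0(\Omega)$
the inner product $\int_\Omega\nabla v\cdot\nabla\phi\,d\bx$, and write
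$H^{-1}(\Omega)$ for its dual and $-\Delta_\Dir$ for the Riesz
isomorphism. The inner product of $H^{-1}(\Omega)$ is
$(u,h)_{-1}:=\pair{h}{(-\Delta_\Dir)^{-1}u}$.

Let $X_\Dir$ be the linear space of those $f\in H^{-1}(\Omega)$ for which
some $\wf\in W^{1,p}_0(\Omega)$ satisfies
\begin{equation}\label{eq_X_D}
\pair{f}{\phi}=\int_\Omega\wf\phi\,d\bx,\quad
\forall\phi\in C_0^\infty(\Omega).
\end{equation}
Again $\wf$ is unique and linear in $f$, and every element of
$C_0^\infty(\Omega)$ occurs as some $\wf$. We set
$F_\Dir(f):=\int_\Omega\sigma(\nabla\wf)\,d\bx$ for $f\in X_\Dir$, and
$F_\Dir:=\infty$ on the rest of $H^{-1}(\Omega)$.

\subsection{Subdifferentials}

To speak of both problems at once, let $(U,V,\Delta,X,F)$ stand for
either of
\[
(\Op,H^1_\ave(\T^d),\Delta_\per,X_\per,F_\per),\qquad
(\Omega,H^1_0(\Omega),\Delta_\Dir,X_\Dir,F_\Dir).
\]
The subdifferentials of $F$ at $f\in V^*$ and of $\sigma$ at
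$\by\in\R^d$ are
\begin{align*}
\partial F(f)&:=\{u\in V^*\mid
(u,h)_{-1}+F(f)\le F(f+h),\ \forall h\in V^*\},\\
\partial\sigma(\by)&:=\{\bw\in\R^d\mid
\bw\cdot\bz+\sigma(\by)\le\sigma(\by+\bz),\ \forall\bz\in\R^d\}.
\end{align*}
The set $\partial\sigma(\bzero)$ is the closed unit ball. For
$\by\ne\bzero$ the set $\partial\sigma(\by)$ consists of the single
vector $\nabla\sigma(\by)=|\by|^{-1}\by+\mu|\by|^{p-2}\by$.

The following statements are Theorem 1.4, Theorem 1.5 and Corollary 1.6
of \cite{K2}.

\begin{theorem}\label{thm_per}
For every $f\in X_\per$,
\[
\partial F_\per(f)=\left\{\Delta_\per\Div\bg\ \left|\
\begin{array}{l}
\bg\in L^q(\T^d;\R^d),\ \Div\bg\in H^1_\ave(\T^d),\\
\bg\in\partial\sigma(\nabla\wf)\text{ a.e.\ in }\R^d
\end{array}\right.\right\}.
\]
\end{theorem}

\begin{theorem}\label{thm_D}
For every $f\in X_\Dir$,
\[
\partial F_\Dir(f)=\left\{\Delta_\Dir\Div\bg\ \left|\
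\begin{array}{l}
\bg\in L^q(\Omega;\R^d),\ \Div\bg\in H^1_0(\Omega),\\
\bg\in\partial\sigma(\nabla\wf)\text{ a.e.\ in }\Omega,\
\bg\text{ satisfies \eqref{eq_constraint}}
\end{array}\right.\right\},
\]
where the last condition is
\begin{equation}\label{eq_constraint}
\pair{h}{\Div\bg}+\int_\Omega\bg\cdot\nabla\wh\,d\bx=0,\quad
\forall h\in X_\Dir.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor_D}
If $p\ge 2d/(d+4)$, which is always the case for $d\le4$, then
\eqref{eq_constraint} can be omitted from Theorem \ref{thm_D}.
\end{corollary}

\begin{remark}
The hypothesis in \cite{K2} is $\partial F(f)\ne\emptyset$. It implies
our hypothesis $f\in X$, because the choice $h=-f$ in the definition of
$\partial F(f)$ gives $F(f)<\infty$.
\end{remark}

\section{Proof of the characterization theorems}\label{sec_proofs}

We use two textbook facts. A bounded linear functional on a subspace of a
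normed space, closed or not, extends to the whole space with the same
norm (Hahn--Banach). For a measurable set $Z\subset\R^d$, the dual of
$L^1(Z;\R^d)$ is isometrically $L^\infty(Z;\R^d)$.

Every element of $V^*$ is $\Delta v$ for exactly one $v\in V$, so the
next lemma describes the whole of $\partial F(f)$ in both problems.

\begin{lemma}\label{lem_main}
Let $f\in X$ and $v\in V$. Then $\Delta v\in\partial F(f)$ if and only if
there is $\bg\in L^q(U;\R^d)$ such that
$\bg\in\partial\sigma(\nabla\wf)$ a.e.\ in $U$ and
\begin{equation}\label{eq_weak}
\pair{h}{v}+\int_U\bg\cdot\nabla\wh\,d\bx=0,\quad\forall h\in X.
\end{equation}
\end{lemma}

\begin{proof}
We have $(\Delta v,h)_{-1}=-\pair{h}{v}$, and $F(f+h)=\infty$ for
$h\notin X$. Hence $\Delta v\in\partial F(f)$ means that
\begin{equation}\label{eq_subgradient}
-\pair{h}{v}\le
\int_U\bigl(\sigma(\nabla\wf+\nabla\wh)-\sigma(\nabla\wf)\bigr)\,d\bx,
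\quad\forall h\in X.
\end{equation}
If $\bg$ is as stated, the integrand is at least $\bg\cdot\nabla\wh$, so
\eqref{eq_weak} gives \eqref{eq_subgradient}.

Conversely, assume \eqref{eq_subgradient}. Let
$Z:=\{\bx\in U\mid\nabla\wf(\bx)=\bzero\}$, and define
$\bg:=(\nabla\sigma)(\nabla\wf)$ on $U\setminus Z$. There
$|\bg|=1+\mu|\nabla\wf|^{p-1}$, which belongs to $L^q$. Fix $h\in X$. As
$t\searrow0$, the integrable functions
\[
t^{-1}\bigl(\sigma(\nabla\wf+t\nabla\wh)-\sigma(\nabla\wf)\bigr)
\]
decrease, by convexity. Their limit is $\bg\cdot\nabla\wh$ on
$U\setminus Z$ and, since $p>1$, it is $|\nabla\wh|$ on $Z$. Applying
\eqref{eq_subgradient} to $th$ and dividing by $t$, we obtain by monotone
convergence
\[
L(h):=-\pair{h}{v}-\int_{U\setminus Z}\bg\cdot\nabla\wh\,d\bx
\le\int_Z|\nabla\wh|\,d\bx.
\]
As $L$ is linear on $X$, the same bound holds for $|L(h)|$. Therefore
$(\nabla\wh)|_Z\mapsto L(h)$ is a well-defined linear functional of norm
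at most one on a subspace of $L^1(Z;\R^d)$. By the two facts above there
is a measurable $\bw:Z\to\R^d$ with $|\bw|\le1$ a.e.\ and
\[
L(h)=\int_Z\bw\cdot\nabla\wh\,d\bx,\quad\forall h\in X.
\]
Define $\bg:=\bw$ on $Z$. The last identity then becomes \eqref{eq_weak}.
Moreover $\bg\in L^q(U;\R^d)$ because $U$ is bounded, and
$\bg\in\partial\sigma(\nabla\wf)$ a.e.\ because $\partial\sigma(\bzero)$
is the closed unit ball.
\end{proof}

It remains to say what \eqref{eq_weak} means under each boundary
condition.

\subsection{The periodic problem}

\begin{proof}[Proof of Theorem \ref{thm_per}]
By Lemma \ref{lem_main} it suffices to show, for $\bg\in L^q(\T^d;\R^d)$
and $v\in H^1_\ave(\T^d)$, that \eqref{eq_weak} holds if and only if
$\Div\bg=v$ in $\cD'(\R^d)$.

Assume \eqref{eq_weak}. Given $\phi\in C_0^\infty(\R^d)$, put
$\psi:=\sum_{\bk\in\Lambda}\phi(\cdot+\bk)-c$, with the constant $c$
chosen so that $\psi\in C^\infty_\ave(\T^d)$. Since $v$ and $\bg$ are
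periodic and $v$ has zero mean,
\[
\int_{\R^d}(v\phi+\bg\cdot\nabla\phi)\,d\bx
=\int_{\Op}(v\psi+\bg\cdot\nabla\psi)\,d\bx.
\]
The right side vanishes by \eqref{eq_weak} with $\wh=\psi$. Thus
$\Div\bg=v$.

Assume $\Div\bg=v$. The standard mollifications $\bg_\eps$, $v_\eps$ are
smooth and periodic, and $\Div\bg_\eps=v_\eps\in C^\infty_\ave(\T^d)$.
For $h\in X_\per$, \eqref{eq_X_per} and integration by parts on the torus
give
\[
\pair{h}{v_\eps}=\int_{\Op}\wh\Div\bg_\eps\,d\bx
=-\int_{\Op}\bg_\eps\cdot\nabla\wh\,d\bx.
\]
As $\eps\searrow0$ we have $v_\eps\to v$ in $H^1_\ave(\T^d)$ and
$\bg_\eps\to\bg$ in $L^q(\T^d;\R^d)$, and \eqref{eq_weak} follows.
\end{proof}

\subsection{The Dirichlet problem}

\begin{proof}[Proof of Theorem \ref{thm_D}]
Letting $\wh$ range over $C_0^\infty(\Omega)$ in \eqref{eq_weak} gives
$\Div\bg=v$ in $\cD'(\Omega)$. So \eqref{eq_weak} is equivalent to
$\Div\bg=v$ together with \eqref{eq_constraint}, and the theorem is a
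restatement of Lemma \ref{lem_main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_D}]
As in \cite{K2}, this comes from the Sobolev embedding theorem. Put
$r:=p$ if $d\le2$ and $r:=2d/(d+2)$ if $d\ge3$. In the second case the
hypothesis reads $1/p-1/d\le1/r$. In both cases, therefore, there are
continuous embeddings $W^{1,p}_0(\Omega)\subset L^r(\Omega)$ and
$H^1_0(\Omega)\subset L^{r/(r-1)}(\Omega)$. Let $\bg\in L^q(\Omega;\R^d)$
with $\Div\bg\in H^1_0(\Omega)$, and let $h\in X_\Dir$. Then
\[
\pair{h}{\Div\bg}=\int_\Omega\wh\Div\bg\,d\bx
=-\int_\Omega\bg\cdot\nabla\wh\,d\bx.
\]
The first equality follows from \eqref{eq_X_D} on approximating $\Div\bg$
by test functions in $H^1_0(\Omega)$. The second follows from the
definition of $\Div\bg$ on approximating $\wh$ by test functions in
$W^{1,p}_0(\Omega)$. Hence \eqref{eq_constraint} holds automatically.
\end{proof}

\section{The Dirichlet problem on a Lipschitz domain}
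\label{sec_lipschitz}

When the boundary is Lipschitz, the restriction on $p$ in Corollary
\ref{cor_D} can be removed by a standard cut-off argument. Put
$\delta(\bx):=\dist(\bx,\R^d\setminus\Omega)$. We use Hardy's inequality
in the form due to Ne\v{c}as \cite{N} (see also \cite[Section 1]{H}): if
$\Omega$ is a bounded Lipschitz domain and $s\in(1,\infty)$, there is a
constant $C(\Omega,s)$ such that
\begin{equation}\label{eq_hardy}
\|w/\delta\|_{L^s(\Omega)}\le C(\Omega,s)\|\nabla w\|_{L^s(\Omega;\R^d)},
\quad\forall w\in W^{1,s}_0(\Omega).
\end{equation}

\begin{theorem}\label{thm_lipschitz}
If $\Omega$ is a bounded Lipschitz domain, then \eqref{eq_constraint} can
be omitted from Theorem \ref{thm_D} for all $d\ge1$ and $p\in(1,\infty)$.
\end{theorem}

\begin{proof}
Let $\bg\in L^q(\Omega;\R^d)$ with $v:=\Div\bg\in H^1_0(\Omega)$, and let
$h\in X_\Dir$ and $\eta\in C_0^\infty(\Omega)$. Extend $\bg$ and $v$ by
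zero and mollify them. For small $\eps$ we have $\Div\bg_\eps=v_\eps$
near the support of $\eta$, so \eqref{eq_X_D} gives
\[
\pair{h}{\eta v_\eps}=\int_\Omega\eta\wh\Div\bg_\eps\,d\bx
=-\int_\Omega\bg_\eps\cdot\nabla(\eta\wh)\,d\bx.
\]
Letting $\eps\searrow0$, we obtain
\begin{equation}\label{eq_local}
\pair{h}{\eta v}+\int_\Omega\bg\cdot\nabla(\eta\wh)\,d\bx=0.
\end{equation}

Let $\eta_n\in C_0^\infty(\Omega)$ be the mollification, at radius $1/n$,
of the indicator function of $\{\delta>2/n\}$. Then $0\le\eta_n\le1$,
$\eta_n=1$ on $\{\delta>3/n\}$, and $|\nabla\eta_n|\le Cn$ with $C$
independent of $n$. For $s\in(1,\infty)$ and $w\in W^{1,s}_0(\Omega)$ it
follows that
\[
|\nabla(\eta_nw-w)|\le
\bigl(|\nabla w|+3C|w|/\delta\bigr)1_{\{\delta\le3/n\}}
\quad\text{a.e.\ in }\Omega.
\]
By \eqref{eq_hardy} and dominated convergence, $\eta_nw\to w$ in
$W^{1,s}_0(\Omega)$. In particular $\eta_nv\to v$ in $H^1_0(\Omega)$ and
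$\eta_n\wh\to\wh$ in $W^{1,p}_0(\Omega)$. Taking $\eta=\eta_n$ in
\eqref{eq_local} and letting $n\to\infty$ proves \eqref{eq_constraint}.
\end{proof}

\begin{remark}
Theorem \ref{thm_lipschitz} applies in particular to balls, the domains
on which the canonical restriction is computed in \cite[Section 3]{K2}.
We do not know whether \eqref{eq_constraint} is redundant on every
bounded open set when $p<2d/(d+4)$.
\end{remark}

\end{document}
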